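\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FN}[1]{\|#1\|_{\mathrm F}^2}
\newcommand{\SN}[1]{\|#1\|_2^2}

\title{Subset Selection for Matrices:\\ Beyond Volume Sampling, and in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the selection of $k\ge n$ columns of a real $n\times m$ matrix so that the resulting submatrix has a small pseudo-inverse. For matrices with orthonormal rows, the best known bound on its squared Frobenius norm is the volume sampling bound $n(m-n+1)/(k-n+1)$. We lower it by the asymptotic factor $(k-n+2)/(k-n+4)$ for every fixed $k-n$. For square submatrices this halves the classical bound. It also leads to the bound $(2^{-3/2}+o(1))\,n(m-n)$ on the squared spectral norm, about half of what interlacing polynomials give. A randomized polynomial-time algorithm comes arbitrarily close to these constants. We also give two deterministic algorithms. One attains an asymptotically optimal spectral bound in $O(mn^{\omega-1})$ operations, independently of $k$. The other attains the Frobenius bound of Avron and Boutsidis, up to a factor $1+\epsilon$, at nearly the same cost.
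\end{abstract}

\noindent\textbf{Key words.} Subset selection, volume sampling, restricted invertibility, barrier method, fast matrix multiplication.

\section{Introduction}
A matrix with many more columns than rows can often be replaced by a few of its columns, provided that those columns are far from rank deficient. Avron and Boutsidis~\cite{AB} studied this task in the following form.

\begin{problem}[Subset selection]\label{prob}
Let $X\in\R^{n\times m}$ have rank $n$, let $n\le k<m$, and let $\xi\in\{2,\mathrm F\}$. Find $S\subseteq[m]$ with $|S|\le k$ such that the column submatrix $X_S$ has rank $n$ and $\|X_S^\dagger\|_\xi$ is small.
\end{problem}

Their main result \cite[Theorem 3.1]{AB} is a deterministic algorithm that uses $O(mn^2+mn(m-k))$ operations and guarantees
\begin{equation}\label{eq:AB}
\FN{X_S^\dagger}\le\frac{m-n+1}{k-n+1}\,\FN{X^\dagger}.
\end{equation}
In their applications the algorithm is run on a matrix $Y$ whose rows are an orthonormal basis of the row space of $X$. It then gives
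\begin{equation}\label{eq:vol}
\FN{X_S^\dagger X}=\FN{Y_S^\dagger}\le\frac{n(m-n+1)}{k-n+1},
\qquad
\SN{Y_S^\dagger}\le1+\frac{n(m-k)}{k-n+1}.
\end{equation}
The Frobenius bound in \eqref{eq:vol} is still the best known~\cite{KO26}. We improve both the bounds and the operation counts.

\subsection{Our contributions}

\subsubsection{Upper bounds}
Volume sampling draws $S$ with probability proportional to $\det(X_SX_S\T)$. We use the square of this determinant. Theorem~\ref{thm:main} bounds the resulting expectation for all $m,n,k$. For fixed $d=k-n$ and $\min(n,m-n)\to\infty$, it gives a set of $k$ columns with
\begin{equation}\label{eq:new}
\FN{Y_S^\dagger}\le\Bigl(\frac{d+2}{d+4}+o(1)\Bigr)\frac{n(m-n+1)}{k-n+1}.
\end{equation}
For $k=n$, Corollary~\ref{cor:square} gives one set $S$ that satisfies both
\[
\FN{X_S^{-1}X}\le\Bigl(\frac12+o(1)\Bigr)n(m-n)
\quad\text{and}\quad
\SN{X_S^{-1}}\le\Bigl(\frac1{2\sqrt2}+o(1)\Bigr)n(m-n)\,\SN{X^\dagger}.
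\]
Any fixed constants larger than these can be achieved in expected polynomial time. Table~\ref{tab:const} compares them with earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
 & $\FN{Y_S^{-1}}$ & $\SN{Y_S^{-1}}$\\\hline
Maximum volume, volume sampling, greedy \cite{HP,GTZ,AB,Os,KO26} & $1$ & $1$\\
Interlacing, explicit estimate \cite{Xu} & --- & $1$\\
Interlacing, exact root \cite{MSS,XX} & --- & $0.691\ldots$\\\hline
Corollary~\ref{cor:square} & $1/2$ & $0.353\ldots$\\\hline
\end{tabular}
\caption{Coefficient of $n(m-n)$ in the bounds for $k=n$, as $\min(n,m-n)\to\infty$.}
\label{tab:const}
\end{table}

\subsubsection{Deterministic algorithms}
Let $\omega\in(2,3]$ be such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations, and put
\begin{equation}\label{eq:ell}
\ell=\frac{\bigl(\sqrt{(k+1)(m-n)}-\sqrt{n(m-k-1)}\bigr)^2}{m^2}.
\end{equation}
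Algorithm~\ref{alg:spec} finds at most $k$ columns with $X_SX_S\T\succeq\ell XX\T$. After forming $XX\T$, it reads each column once and either keeps or discards it. The total cost is $O(mn^{\omega-1})$. Algorithm~\ref{alg:frob} attains \eqref{eq:AB} up to a factor $1+\epsilon$, at a cost logarithmic in $1/\epsilon$. These two algorithms reach known bounds faster (Table~\ref{tab:time}). We do not claim that they attain \eqref{eq:new}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|l|}\hline
 & $\xi$ & Bound on $\|X_S^\dagger\|_\xi^2/\|X^\dagger\|_\xi^2$ & Operations\\\hline
\cite[Theorem 3.1]{AB} & F & $\frac{m-n+1}{k-n+1}$ & $O(mn^2+mn(m-k))$\\
\cite{KO26}, orthonormal rows & F & $\frac{m-n+1}{k-n+1}$ & $O(mnk)$\\
Theorem~\ref{thm:frob} & F & $(1+\epsilon)\frac{m-n+1}{k-n+1}$ & $O((m+k\log\log m)n^{\omega-1}+mn\log\frac2\epsilon)$\\\hline
\cite[Theorem 3.5]{AB} & 2, F & $(\sqrt m+\sqrt k)^2/(\sqrt k-\sqrt n)^2$ & $O(mn^2k)$\\
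\cite{XX} & 2, F & $(1+\epsilon)/\ell$ & $O(mn^\omega k\log\frac{2k}\epsilon)$\\
Theorem~\ref{thm:spec} & 2, F & $1/\ell$ & $O(mn^{\omega-1})$\\\hline
\end{tabular}
\caption{Deterministic algorithms for Problem~\ref{prob}.}
\label{tab:time}
\end{table}

\subsubsection{Lower bounds}
Section~\ref{sec:lower} records two standard constructions. The first shows that the factor in \eqref{eq:AB} cannot be lowered for arbitrary $X$, so a better Frobenius bound has to take a form such as \eqref{eq:new}. The second shows that $1/\ell$ is asymptotically exact for the spectral norm when $n$, $k-n$ and $m-k$ are proportional.

\subsection{Related work}

\subsubsection{Volume and greedy methods}
For $k=n$, the bounds \eqref{eq:vol} hold for a submatrix of maximum volume~\cite{HP,GTZ}. Greedy removal is due to de Hoog and Mattheij~\cite{HM}. Osinsky~\cite{Os} attains \eqref{eq:vol} for $k=n$ in $O(mn^2)$ operations, and Kozyrev and Osinsky~\cite{KO26} attain it for all $k$ in $O(mnk)$ operations. Randomized volume sampling gives \eqref{eq:AB} in expectation with $O(mn^2)$ operations~\cite{DW}.

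\subsubsection{Barriers and interlacing polynomials}
The barrier method is due to Batson, Spielman and Srivastava~\cite{BSS}. It has a deterministic implementation with $\widetilde O(mn^{\omega-1}+n^{\omega+1})$ operations at constant accuracy~\cite{SXZ}, faster randomized versions~\cite{LS}, and a randomized online version~\cite{CMP}. Kozyrev and Osinsky~\cite{KO25} adapted it to unweighted selection with a single barrier.

Xie and Xu~\cite{XX} obtained \eqref{eq:ell} from the interlacing families of Marcus, Spielman and Srivastava~\cite{MSS}, and Xu~\cite{Xu} sharpened the estimate for $k$ close to $n$. For some parameters the bounds of~\cite{KO25,Xu} are better than $1/\ell$. For $k=n$ the interlacing guarantee is the smallest root of
\[
\sum_j\binom nj\binom{m-n}j(-x)^j(1-x)^{n-j}.
\]
With $x=y/(n(m-n))$, this polynomial tends to the Bessel function $J_0(2\sqrt y)$. The first zero $j_0$ of $J_0$ gives the entry $4/j_0^2=0.691\ldots$ of Table~\ref{tab:const}.

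\subsubsection{Square submatrices}
Goreinov, Tyrtyshnikov and Zamarashkin~\cite{GTZ} conjectured that $\SN{Y_S^{-1}}\le m$ is always attainable for real $Y$. This was recently proved for $n=2$ by Sengupta and Pautov~\cite{SP}. It is open for $3\le n\le m-3$, and its complex analogue is false; see~\cite{Sun}. Our bound lowers the constant in front of $n(m-n)$ but not the order, so it does not settle the conjecture.

\section{Preliminaries}

\subsection{Notation and cost model}
The columns of $X$ are $x_1,\dots,x_m$. We write $K+i$ and $K-i$ for $K\cup\{i\}$ and $K\setminus\{i\}$. We take $Y=(XX\T)^{-1/2}X$. If $X_S$ has rank $n$, then $X_S^\dagger=Y_S^\dagger(XX\T)^{-1/2}$, so
\begin{equation}\label{eq:XY}
\|X_S^\dagger X\|_\xi=\|Y_S^\dagger\|_\xi,\qquad
\|X_S^\dagger\|_\xi\le\|Y_S^\dagger\|_\xi\,\|X^\dagger\|_2.
\end{equation}
Operation counts refer to exact real arithmetic. Scalar square roots, exponentials and logarithms, which only serve to set parameters, have unit cost. A positive definite $n\times n$ matrix can be inverted in $O(n^\omega)$ operations.

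\subsection{Complementary volumes}
Let $Z\in\R^{(m-n)\times m}$ complete $Y$ to an orthogonal matrix. For $J\subseteq[m]$ put $v(J)=\det(Z_J\T Z_J)\in[0,1]$. This is a principal minor of $I-X^\dagger X$. If $v(J)>0$, put
\[
g_i(J)=\frac{v(J-i)}{v(J)}\quad(i\in J),\qquad
\tau(J)=\sum_{i\in J}g_i(J)=\Tr\,(Z_J\T Z_J)^{-1}.
\]

\begin{lemma}\label{lem:dual}
(a) If $S=[m]\setminus J$, then $\det(Y_SY_S\T)=v(J)$. If this is positive, then $\FN{Y_S^\dagger}=n-|J|+\tau(J)$.

(b) For every $K\subseteq[m]$, $\sum_{i\notin K}v(K+i)=(m-n-|K|)\,v(K)$.
\end{lemma}
\begin{proof}
The matrices $Y_SY_S\T=I_n-Y_JY_J\T$ and $Z_J\T Z_J=I_{|J|}-Y_J\T Y_J$ have the same eigenvalues, apart from the multiplicity of $1$. This gives (a).

Both sides of (b) vanish if $v(K)=0$. Otherwise $v(K+i)=v(K)\|Qz_i\|^2$, where $z_i$ is column $i$ of $Z$ and $Q$ projects onto the orthogonal complement of the range of $Z_K$. Finally, $\sum_i\|Qz_i\|^2=\Tr Q=m-n-|K|$.
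\end{proof}

\subsection{Adaptive rank-one updates}
The next lemma is a form of recursive block elimination. Harvey and Xu~\cite{HX} used a similar recursion to sample spanning trees. We state it over an algebra so that derivatives can be carried along.

\begin{lemma}\label{lem:fast}
Let $\mathcal A$ be a fixed finite-dimensional commutative real algebra with identity. Let $M_0\in\mathcal A^{n\times n}$ be symmetric and let $x_1,\dots,x_m\in\R^n$, with $m\ge n$. In step $j$, a procedure receives $x_j\T M_{j-1}x_j$ and returns $\gamma_j\in\mathcal A$ after $O(1)$ operations. This defines
\[
M_j=M_{j-1}-\gamma_jM_{j-1}x_jx_j\T M_{j-1}.
\]
All $m$ calls to the procedure can be carried out in $O(mn^{\omega-1})$ operations.
\end{lemma}
\begin{proof}
Consider $b$ consecutive steps, with columns forming a matrix $W$, and let $M$ be the matrix before these steps. We claim that, given $G=W\T MW$, we can run the steps in $O(b^\omega)$ operations and obtain a symmetric $\Gamma$ such that the matrix after them is $M-MW\Gamma W\T M$.

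For $b=1$ take $\Gamma=\gamma_j$. Otherwise split $W=(W_1\ W_2)$ into halves and partition $G$ accordingly. A recursive call on $G_{11}$ returns $\Gamma_1$. The matrix $M'$ after the first half satisfies
\[
W_2\T M'W_2=G_{22}-G_{21}\Gamma_1G_{12},\qquad
M'W_2=MWE,\quad E=\begin{pmatrix}-\Gamma_1G_{12}\\ I\end{pmatrix}.
\]
A recursive call on $W_2\T M'W_2$ returns $\Gamma_2$, and we set $\Gamma=\operatorname{diag}(\Gamma_1,0)+E\Gamma_2E\T$. The work outside the two calls is $O(b^\omega)$. Since $\omega>2$, the claim follows.

Now process the columns in $\lceil m/n\rceil$ blocks of size at most $n$. Forming $G$ and updating $M$ cost $O(n^\omega)$ per block.
\end{proof}

If $M_{j-1}=B^{-1}$ and $B$ is replaced by an invertible matrix $B+\beta x_jx_j\T$, the Sherman--Morrison formula gives an update of this form, with $\gamma_j=\beta/(1+\beta x_j\T M_{j-1}x_j)$.

\section{Volume-Based Bounds and Algorithms}

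\subsection{An inequality for Gram determinants}
For integers $d\ge0$ and $r\ge1$, define
\[
\kappa(d,r)=1+\frac2{d+2}-\frac2{d+r+1}.
\]
The following lemma improves the Cauchy--Schwarz inequality by this factor. It rests on two facts. A Gram determinant is a quadratic form in each of its vectors, and it vanishes when two of them coincide. Since quadratic forms make up a space of small dimension, each forced zero has a definite cost, however many vectors there are.

\begin{lemma}\label{lem:key}
Let $(u_i)_{i\in\Omega}$ be a finite family in $\R^{d+r}$, and let $F(i_1,\dots,i_r)$ be the Gram determinant of $u_{i_1},\dots,u_{i_r}$. For every $\phi\in\R^\Omega$,
\[
\sum_{i_2,\dots,i_r}\Bigl(\sum_{i_1}\phi_{i_1}F(i_1,\dots,i_r)\Bigr)^2
\le\frac{\|\phi\|^2}{\kappa(d,r)}\sum_{i_1,\dots,i_r}F(i_1,\dots,i_r)^2.
\]
\end{lemma}
\begin{proof}
We fix $d$ and use induction on $r$. Since $\kappa(d,1)=1$, the case $r=1$ is the Cauchy--Schwarz inequality.

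Let $r\ge2$. We may assume $F\ne0$ and scale the vectors so that $\sum F^2=1$. We may also discard all indices with $u_i=0$. Define
\[
M_{ij}=\sum_{i_2,\dots,i_r}F(i,i_2,\dots,i_r)\,F(j,i_2,\dots,i_r).
\]
Then $M$ is positive semidefinite with trace $1$, and the left side of the claim is $\phi\T M\phi$. Let $\lambda$ be the largest eigenvalue of $M$, and from now on let $\phi$ be a unit eigenvector for it. We must show that $1/\lambda\ge\kappa(d,r)$.

Let $V\subseteq\R^\Omega$ consist of the vectors $(u_i\T Bu_i)_{i\in\Omega}$ with $B$ symmetric, and let $P$ be the orthogonal projector onto $V$. Then
\[
\Tr P\le N:=\frac{(d+r)(d+r+1)}2.
\]
Each $P_{jj}$ is positive, because $V$ contains $(\|u_i\|^2)_i$. Every vector $F(\cdot,i_2,\dots,i_r)$ lies in $V$. Hence so does the range of $M$, and $\phi\in V$.

Fix $j\in\Omega$ and put $\phi^{(j)}=\phi-(\phi_j/P_{jj})Pe_j$. Since $\|Pe_j\|^2=P_{jj}$ and $\phi\T Pe_j=\phi_j$,
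\[
\|\phi^{(j)}\|^2=1-\phi_j^2/P_{jj}.
\]
The vector $F(\cdot,i_2,\dots,i_{r-1},j)$ lies in $V$ and its $j$th entry is zero, so it is orthogonal to $Pe_j$. It therefore has the same inner product with $\phi$ as with $\phi^{(j)}$. Moreover,
\[
F(i_1,\dots,i_{r-1},j)=\|u_j\|^2F_j(i_1,\dots,i_{r-1}),
\]
where $F_j$ is the Gram determinant of the projections onto $u_j^\perp$, a space of dimension $d+r-1$. By the symmetry of $F$, the squares of these values sum to $M_{jj}$. The induction hypothesis, applied to $F_j$ and $\phi^{(j)}$, gives
\[
\sum_{i_2,\dots,i_{r-1}}\Bigl(\sum_{i_1}\phi_{i_1}F(i_1,\dots,i_{r-1},j)\Bigr)^2
\le\frac{M_{jj}}{\kappa(d,r-1)}\Bigl(1-\frac{\phi_j^2}{P_{jj}}\Bigr).
\]
Summing over $j$, we obtain
\[
\kappa(d,r-1)\,\lambda
\le1-\sum_j\frac{M_{jj}\phi_j^2}{P_{jj}}
\overset{(a)}\le1-\lambda\sum_j\frac{\phi_j^4}{P_{jj}}
\overset{(b)}\le1-\frac\lambda N.
\]
Here (a) uses $M\succeq\lambda\phi\phi\T$, and (b) uses $1=(\sum_j\phi_j^2)^2\le(\sum_j\phi_j^4/P_{jj})\Tr P$. Thus $1/\lambda\ge\kappa(d,r-1)+1/N=\kappa(d,r)$.
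\end{proof}

\subsection{Sampling by squared determinants}
For the rest of this section, let
\begin{equation}\label{eq:C}
d=k-n,\qquad h=m-k,\qquad 1\le r\le h,\qquad C=\frac{k+r}{(d+1)\,\kappa(d,r)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $X\in\R^{n\times m}$ have rank $n$ and let $n\le k<m$. Draw a set $S$ of cardinality $k$ with probability proportional to $\det(X_SX_S\T)^2$. For every integer $r$ with $1\le r\le m-k$,
\[
\E\,\FN{X_S^\dagger X}\le n+(m-k)(C-1).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:dual}(a), the complement $J$ of $S$ has the distribution $\pi(J)\propto v(J)^2$ on sets of cardinality $h$. By the same lemma and \eqref{eq:XY}, it suffices to prove $\E\,\tau(J)\le hC$.

Let $R$ be a uniformly random subset of $J$ of cardinality $h-r$. Given $R$, the set $J$ is distributed over the supersets of $R$ with probabilities proportional to $v(J)^2$. We show that, for every $R$ with $v(R)>0$,
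\begin{equation}\label{eq:local}
\E\Bigl[\frac1r\sum_{i\in J\setminus R}g_i(J)\Bigm|R\Bigr]\le C.
\end{equation}
The average of the left side over $R$ is $\E\,\tau(J)/h$, so this will finish the proof.

Let $\Omega=[m]\setminus R$, so that $|\Omega|=k+r$. Let $u_i$ be the projection of $z_i$ onto the orthogonal complement of the range of $Z_R$. That space has dimension $m-n-(h-r)=d+r$. For distinct indices, $v(R\cup\{i_1,\dots,i_r\})=v(R)F(i_1,\dots,i_r)$, and $F$ vanishes when an index is repeated. Let $J$ and $K$ range over the supersets of $R$ of cardinalities $h$ and $h-1$. Then
\begin{align*}
\sum_{J:\,v(J)>0}v(J)^2\sum_{i\in J\setminus R}g_i(J)
&=\sum_Kv(K)\sum_{i\notin K}v(K+i)\\
&\overset{(a)}=\frac1{d+1}\sum_K\Bigl(\sum_{i\notin K}v(K+i)\Bigr)^2
\overset{(b)}\le\frac{r(k+r)}{(d+1)\,\kappa(d,r)}\sum_Jv(J)^2.
\end{align*}
Step (a) is Lemma~\ref{lem:dual}(b), since $m-n-|K|=d+1$. Step (b) is Lemma~\ref{lem:key} with the all-ones vector $\phi$: each $K$ corresponds to $(r-1)!$ ordered tuples, and each $J$ to $r!$. This proves \eqref{eq:local}.
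\end{proof}

For $r=1$ the theorem gives exactly the Frobenius bound in \eqref{eq:vol}. The choice $r=2$ is strictly better whenever $k\le m-2$ and $(d+2)(d+3)<2(k+1)$. For fixed $d$, letting $r\to\infty$ with $r=o(n)$ gives $\kappa(d,r)\to(d+4)/(d+2)$, which proves \eqref{eq:new}.

\subsection{A randomized exchange algorithm}
We do not know how to sample from $\pi$ in polynomial time. However, \eqref{eq:local} concerns only exchanges of $r$ elements, so a Markov chain can exploit it without having mixed. This is the principle of locally stationary distributions of Liu, Mohanty, Raghavendra, Rajaraman and Wu~\cite{LMRRW}.

\begin{algorithm}[ht]
\caption{Randomized exchange (Theorem~\ref{thm:chain})}\label{alg:chain}
\textbf{Input:} $X$, $k$, an integer $1\le r\le m-k$, and $\epsilon\in(0,1]$. The values $h,C$ are as in \eqref{eq:C}.
\begin{algorithmic}[1]
\STATE Build $J_0$ from $\emptyset$ by adding, $h$ times, an index that maximizes $v$.
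\STATE $T\gets\lceil96\,m^3\epsilon^{-2}\ln m\rceil$.
\FOR{$t=0,\dots,T-1$}
\STATE If $\tau(J_t)\le(1+\epsilon)hC$, return $S=[m]\setminus J_t$.
\STATE Obtain $R_t$ by deleting a uniformly random $r$-element subset from $J_t$.
\STATE Draw $J_{t+1}\supseteq R_t$ of cardinality $h$ with probability proportional to $v(J_{t+1})^2$.
\ENDFOR
\STATE Repeat the loop, starting again from $J_0$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:chain}
Algorithm~\ref{alg:chain} uses $m^{r+O(1)}\epsilon^{-3}$ operations in expectation. It returns a set $S$ of cardinality $k$ such that $X_S$ has rank $n$ and
\[
\FN{X_S^\dagger X}\le n+(m-k)\bigl((1+\epsilon)C-1\bigr).
\]
\end{theorem}
\begin{proof}
The bound follows from the stopping test and Lemma~\ref{lem:dual}(a). An iteration costs $m^{r+O(1)}$ operations by enumeration. It remains to show that one run of the loop succeeds with probability $\Omega(\epsilon)$. For this we let the chain run without stopping.

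By Lemma~\ref{lem:dual}(b), each step of line 1 multiplies $v$ by at least $1/m$. There are at most $m^h$ sets of cardinality $h$, and $v\le1$, so $\pi(J_0)\ge m^{-3h}$. Let $D_t$ be the relative entropy of the law of $J_t$ with respect to $\pi$. Then $D_0\le3m\ln m$.

Let $(R,J)$ be the random pair in the proof of Theorem~\ref{thm:main}. The relative entropy of $(R_t,J_t)$ with respect to $(R,J)$ is also $D_t$. Line 6 samples from the conditional law of $J$ given $R$. Hence the chain rule gives $D_t=D_t'+\eta_t$, where $D_t'$ is the relative entropy of $R_t$ with respect to $R$, and $\eta_t$ is that of $(R_t,J_t)$ with respect to $(R_t,J_{t+1})$. Data processing gives $D_{t+1}\le D_t'$. Therefore $\sum_{t<T}\eta_t\le D_0$, and some $t<T$ has $\eta_t\le\epsilon^2/(32m^2)$.

Define
\[
G(R,J)=\frac1r\sum_{i\in J\setminus R}\min\{g_i(J),2hC\}\in[0,2hC].
\]
By \eqref{eq:local}, $\E\,G(R_t,J_{t+1})\le C$. With Pinsker's inequality, we get
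\[
\frac1h\,\E\min\{\tau(J_t),2hC\}\le\E\,G(R_t,J_t)\le C+2hC\sqrt{\eta_t/2}\le\Bigl(1+\frac\epsilon4\Bigr)C.
\]
By Markov's inequality, the test at time $t$ fails with probability at most $(1+\epsilon/4)/(1+\epsilon)\le1-3\epsilon/8$.
\end{proof}

\subsection{The spectral norm of square submatrices}
For $k=n$, single exchanges gain a further factor $\sqrt2$ in the spectral norm. The proof averages over pivots, as Zamarashkin and Osinsky~\cite{ZO} do for cross approximation.

\begin{lemma}\label{lem:swap}
Let $Y_S$ be invertible and put $t=\FN{Y_S^{-1}}-n$. Suppose that no exchange of one column lowers $\FN{Y_S^{-1}}$ by more than $1$. Then
\[
\SN{Y_S^{-1}}\le1+\frac{t+m/2}{\sqrt2}.
\]
\end{lemma}
\begin{proof}
Let $W=Y_S^{-1}Y_{[m]\setminus S}$, with singular values $\sigma_1\ge\sigma_2\ge\cdots$. Since $Y_S^{-1}(Y_S^{-1})\T=I+WW\T$, we have $t=\FN W$ and $\SN{Y_S^{-1}}=1+\sigma_1^2$.

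If $W_{ij}\ne0$, we can exchange the $i$th selected column with the $j$th unselected one. The new matrix $W$ has the entries $1/W_{ij}$, $W_{ib}/W_{ij}$, $-W_{aj}/W_{ij}$ and $W_{ab}-W_{aj}W_{ib}/W_{ij}$, for $a\ne i$ and $b\ne j$. Its squared Frobenius norm is at least $t-1$, so
\[
(t-1)W_{ij}^2\le1+\sum_{b\ne j}W_{ib}^2+\sum_{a\ne i}W_{aj}^2+\sum_{a\ne i,\,b\ne j}(W_{ij}W_{ab}-W_{aj}W_{ib})^2.
\]
This also holds when $W_{ij}=0$. Sum it over all $i,j$. Each $2\times2$ minor occurs four times, and the squares of these minors sum to $\sum_{a<b}\sigma_a^2\sigma_b^2=(t^2-\sum_a\sigma_a^4)/2$. Thus
\[
t(t-1)\le n(m-n)+(m-2)t+2t^2-2\sigma_1^4.
\]
It follows that $2\sigma_1^4\le t^2+(m-1)t+n(m-n)\le(t+m/2)^2$.
\end{proof}

\begin{corollary}\label{cor:square}
Let $X\in\R^{n\times m}$ have rank $n<m$, and put $t_*=(m-n)(n/2+\sqrt n)+n/2$. There is a set $S$ of cardinality $n$ with
\[
\FN{X_S^{-1}X}\le n+t_*,\qquad
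\SN{X_S^{-1}}\le\Bigl(1+\frac{t_*+m/2}{\sqrt2}\Bigr)\SN{X^\dagger}.
\]
For each fixed $\eta>0$ and all sufficiently large $\min(n,m-n)$, a set that satisfies both bounds with $(1/2+\eta)\,n(m-n)$ in place of $t_*$ can be found in expected polynomial time.
\end{corollary}
\begin{proof}
For $d=0$ we have $\kappa(0,r)=2r/(r+1)$ and $C-1=(n+n/r+r-1)/2$. The choice $r=\min\{\lceil\sqrt n\rceil,m-n\}$ gives $(m-n)(C-1)\le t_*$. Let $S$ minimize $\FN{Y_S^{-1}}$, and apply Theorem~\ref{thm:main}, Lemma~\ref{lem:swap} and \eqref{eq:XY}.

For the last statement, run Algorithm~\ref{alg:chain} with a large constant $r$ and a small constant $\epsilon$. Then make single exchanges as long as one of them lowers $\FN{Y_S^{-1}}$ by more than $1$. There are $O(mn)$ such exchanges.
\end{proof}

\section{Deterministic Algorithms}

\subsection{One pass with a fixed barrier (spectral norm)}
Every column starts with the same fractional weight $q$, and the weights are rounded to $0$ or $1$ in order. As in~\cite{BSS}, a lower barrier protects the small eigenvalues. Here the barrier is placed at its final position from the start. Every step is then a rank-one update, so Lemma~\ref{lem:fast} applies.

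\begin{algorithm}[ht]
\caption{One-pass selection (Theorem~\ref{thm:spec})}\label{alg:spec}
\textbf{Input:} $X$ of rank $n$, and $n\le k\le m-2$.
\begin{algorithmic}[1]
\STATE $u\gets\sqrt{\frac{(m-n)(m-k-1)}{n(k+1)}}$,\quad $a\gets\frac m{1+u}$,\quad $q\gets\frac{k+1-a}{m-a}$,\quad $B\gets\frac{qn}aXX\T$,\quad $S\gets\emptyset$.
\FOR{$j=1,\dots,m$}
\STATE $p\gets x_j\T B^{-1}x_j$,\quad $g\gets q(1-q)\sum_{i>j}(x_i\T B^{-1}x_j)^2$.
\IF{$g<(1-qp)(1+(1-q)p)$}
\STATE $B\gets B-qx_jx_j\T$.
\ELSE
\STATE $B\gets B+(1-q)x_jx_j\T$,\quad $S\gets S+j$.
\ENDIF
\ENDFOR
\RETURN $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:spec}
Algorithm~\ref{alg:spec} can be run in $O(mn^{\omega-1})$ operations. It returns a set with $|S|\le k$ and $X_SX_S\T\succ\ell XX\T$, where $\ell$ is given by \eqref{eq:ell}. In particular, for $\xi=2,\mathrm F$,
\[
\|X_S^\dagger\|_\xi^2\le\frac{\bigl(\sqrt{(k+1)(m-n)}+\sqrt{n(m-k-1)}\bigr)^2}{(k-n+1)^2}\,\|X^\dagger\|_\xi^2.
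\]
\end{theorem}
\begin{proof}
We begin with the guarantee. The number $u$ is the geometric mean of $(m-n)/n$ and $(m-k-1)/(k+1)$. Hence $n<a<k+1$ and $0<q<1$. Also
\[
q-\frac{qn}a=\frac1{m^2}\Bigl(k+1-\frac{m-k-1}u\Bigr)(m-n-nu)=\ell.
\]
Let $w_i$ be $1$, $0$ or $q$ according as column $i$ is kept, discarded or not yet read. Then $B=\sum_iw_ix_ix_i\T-\ell XX\T$ throughout. We show that $B$ stays positive definite and that
\[
\Phi=\sum_i\bigl(w_i+w_i(1-w_i)\,x_i\T B^{-1}x_i\bigr)
\]
never increases. Initially $\Phi=qm+(1-q)a=k+1$.

If column $j$ is kept, $B$ remains positive definite. By the Sherman--Morrison formula, $\Phi$ changes by
\[
(1-q)\Bigl(1-qp-\frac g{1+(1-q)p}\Bigr)\le0.
\]
If column $j$ is discarded, then the test and $g\ge0$ force $qp<1$. So $B$ again remains positive definite, and $\Phi$ changes by
\[
q\Bigl(\frac g{1-qp}-1-(1-q)p\Bigr)<0.
\]
At the end $\Phi=|S|$, so $|S|\le k+1<m$. Some column was therefore discarded, and the strict decrease at that step gives $|S|\le k$. The final $B$ is $X_SX_S\T-\ell XX\T$. Hence $(X_SX_S\T)^{-1}\preceq\ell^{-1}(XX\T)^{-1}$, which gives both norm bounds.

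For the operation count, work over $\mathcal A=\R[z]/(z^2)$. Before step $j$, let $\widehat B=B-z\sum_{i\ge j}x_ix_i\T$. It is invertible because $B$ is, and
\[
x_j\T\widehat B^{-1}x_j=p+z\Bigl(p^2+\frac g{q(1-q)}\Bigr).
\]
This one element of $\mathcal A$ determines the decision. The step adds $(z-q)x_jx_j\T$ or $(z+1-q)x_jx_j\T$ to $\widehat B$. The initial inverse is $(qn/a-z)^{-1}(XX\T)^{-1}$, which costs $O(mn^{\omega-1})$ operations. Lemma~\ref{lem:fast} handles the rest.
\end{proof}

In the remaining case $k=m-1$ we have $\ell=1-n/m$. Deleting a column that minimizes $x_j\T(XX\T)^{-1}x_j$ then gives $X_SX_S\T\succeq\ell XX\T$ at the same cost.

\subsection{Rounding by conditional expectations (Frobenius norm)}
Write $A_S=X_SX_S\T$. When $A_S$ is invertible, put
\[
\Psi(S)=(|S|-n+1)\Tr A_S^{-1}.
\]
For $|S|=k$, inequality \eqref{eq:AB} says that $\Psi(S)\le\Psi([m])$. The next lemma removes many columns at once and hardly increases $\Psi$. It derandomizes a form of proportional volume sampling~\cite{NST}, with a penalty that controls the cardinality.

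\begin{lemma}\label{lem:round}
Let $0<\delta\le1$ and $L=\ln(8/\delta)$. Suppose that $A_U$ is invertible and $b=|U|-k\ge64L$. In $O(|U|n^{\omega-1})$ operations one can deterministically find $S\subseteq U$ such that $A_S$ is invertible,
\[
\Psi(S)\le(1+\delta)\Psi(U),\qquad\text{and}\qquad 0\le|S|-k\le4\sqrt{Lb}.
\]
\end{lemma}
\begin{proof}
Put $s=|U|$, $\theta=\sqrt{L/b}\le1/8$, $\nu=b-2\sqrt{Lb}$ and $q=1-\nu/(s-n)$. Since $0<\nu<b\le s-n$, we have $0<q<1$. For $S\subseteq U$, let $c(S)$ be the coefficient of $z$ in $\det(A_S+zI)$. Then
\[
c(S)=\sum_{K\subseteq S,\ |K|=n-1}\det(X_K\T X_K),
\]
and $c(S)=\det A_S\cdot\Tr A_S^{-1}$ if $A_S$ is invertible. Note that $(|S|-n+1)\,c(S)\ge0$ for every $S$. Define
\begin{align*}
\psi(S)&=2e^{-\theta^2\nu}\cosh\bigl(\theta(s-|S|-\nu)\bigr),\\
f(S)&=\Bigl(1+\delta-\frac\delta4\psi(S)\Bigr)\det A_S-\frac{(|S|-n+1)\,c(S)}{\Psi(U)}.
\end{align*}

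Any $S$ with $f(S)>0$ has the required properties. Indeed, $f(S)>0$ forces $\det A_S>0$, $\Psi(S)<(1+\delta)\Psi(U)$ and $\psi(S)<8/\delta$. The last inequality gives $\theta\,\bigl|s-|S|-\nu\bigr|<L+\theta^2\nu\le2L$. Hence $\bigl|s-|S|-\nu\bigr|<2\sqrt{Lb}$, which is the cardinality bound.

For $w\in[0,1]^U$ let $H(w)=\E f(S)$, where each $i$ belongs to $S$ independently with probability $w_i$. Suppose first that all $w_i=q$. By the Cauchy--Binet formula, $\E\det A_S=q^n\det A_U$. By the same formula, if the law of $S$ is reweighted by $\det A_S$, then $s-|S|$ is binomial with parameters $s-n$ and $1-q$. Such a variable $\beta$ has mean $\nu$ and satisfies
\[
\E\,e^{\pm\theta(\beta-\nu)}\le\exp\bigl(\nu(e^{\pm\theta}-1\mp\theta)\bigr)\le e^{\theta^2\nu}.
\]
So $\E[\psi(S)\det A_S]\le2q^n\det A_U$. The expansion of $c(S)$ gives
\[
\E[(|S|-n+1)\,c(S)]=q^{n-1}\cdot q(s-n+1)\,c(U)=\Psi(U)\,q^n\det A_U.
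\]
Therefore $H(q,\dots,q)\ge(\delta/2)\,q^n\det A_U>0$. The function $H$ is affine in each variable. We set the variables in turn to whichever of $0$ and $1$ gives the larger value, and end at a set with $f(S)>0$.

We now count operations. Since $\det(zI+\sum_it_ix_ix_i\T)$ is affine in each $t_i$,
\[
D(y,z):=\E\bigl[y^{|S|}\det(A_S+zI)\bigr]=\det B\cdot\prod_i(1-w_i+yw_i),
\qquad
B=zI+\sum_i\frac{yw_i}{1-w_i+yw_i}\,x_ix_i\T.
\]
The value $H(w)$ is a fixed linear combination of $D(e^\theta,0)$, $D(e^{-\theta},0)$, and the coefficients of $1$, $\zeta$ and $\alpha\zeta$ in $D(1+\alpha,\zeta)$. So it suffices to maintain $D(y,z)$ in the algebra
\[
\mathcal A=\R\times\R\times\R[\alpha,\zeta]/(\alpha^2,\zeta^2),\qquad
y=(e^\theta,e^{-\theta},1+\alpha),\quad z=(0,0,\zeta).
\]
As long as $H(w)>0$, the columns with $w_i>0$ span $\R^n$. The three real matrices obtained from $B$ by setting $\alpha=\zeta=0$ are then positive definite, so $B$ is invertible over $\mathcal A$.

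Put $\rho=yq/(1-q+yq)$. Initially
\[
B^{-1}=\rho^{-1}A_U^{-1}-z\rho^{-2}A_U^{-2},\qquad
\det B=\rho^n\bigl(1+z\rho^{-1}\Tr A_U^{-1}\bigr)\det A_U.
\]
The common positive factor $\det A_U$ can be dropped. Changing $w_j$ from $q$ to $\chi\in\{0,1\}$ adds $(\chi-\rho)x_jx_j\T$ to $B$ and multiplies $D$ by
\[
\frac{y^\chi}{1-q+yq}\Bigl(1+(\chi-\rho)\,x_j\T B^{-1}x_j\Bigr).
\]
Each decision thus takes $O(1)$ operations once $x_j\T B^{-1}x_j$ is known, and Lemma~\ref{lem:fast} applies.
\end{proof}

Algorithm~\ref{alg:frob} repeats this step and removes the last few columns greedily, as in~\cite{HM,AB}.

\begin{algorithm}[ht]
\caption{Selection by repeated rounding (Theorem~\ref{thm:frob})}\label{alg:frob}
\textbf{Input:} $X$ of rank $n$, $n\le k<m$, and $\epsilon\in(0,1]$.
\begin{algorithmic}[1]
\STATE $T\gets\lceil\log_2\log_2(4m)\rceil$,\quad $\delta\gets\epsilon/(2T)$,\quad $L\gets\ln(8/\delta)$,\quad $S\gets[m]$.
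\STATE While $|S|-k\ge64L$, replace $S$ by the subset from Lemma~\ref{lem:round}.
\STATE While $|S|>k$, remove the $j\in S$ with $x_j\T A_S^{-1}x_j<1$ that minimizes $\|A_S^{-1}x_j\|^2/(1-x_j\T A_S^{-1}x_j)$.
\RETURN $S$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:frob}
Algorithm~\ref{alg:frob} uses $O\bigl((m+k\log\log m)\,n^{\omega-1}+mn\log(2/\epsilon)\bigr)$ operations. It returns a set $S$ of cardinality $k$ such that $X_S$ has rank $n$ and
\[
\FN{X_S^\dagger}\le(1+\epsilon)\,\frac{m-n+1}{k-n+1}\,\FN{X^\dagger}.
\]
\end{theorem}
\begin{proof}
A round of line 2 takes place only when $(|S|-k)/(16L)\ge4$, and it replaces this number by at most its square root. There are therefore at most $T$ rounds. Together they multiply $\Psi$ by at most $(1+\delta)^T\le e^{\epsilon/2}\le1+\epsilon$.

The quotient in line 3 is the increase of $\Tr A_S^{-1}$ when $j$ is removed. Over all $j\in S$, the numerators and denominators are nonnegative, with sums $\Tr A_S^{-1}$ and $|S|-n$. The smallest admissible quotient is thus at most $\Tr A_S^{-1}/(|S|-n)$. So line 3 does not increase $\Psi$, and the bound follows.

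Each round at least halves $|S|-k$, so line 2 costs $O((m+kT)n^{\omega-1})$. For line 3, compute $A_S^{-1}X_S$ once and maintain it by rank-one updates. There are fewer than $64L$ updates, each costing $O(n\min\{m,k+64L\})$. Recall that $L=\ln(16/\epsilon)+\ln T$. If the first term is the larger, the updates cost $O(mn\log(2/\epsilon))$. Otherwise $L\le2\ln T$, and they cost $O(nkT)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
The two arguments below are standard. We include them to show how little room the guarantees of the deterministic algorithms leave.

\subsection{Frobenius norm}
Let $X$ consist of the columns $e_1,\dots,e_{n-1}$ and $m-n+1$ copies of $\eta e_n$. A submatrix of rank $n$ must contain the first $n-1$ columns. So, for $|S|\le k$,
\[
\frac{\FN{X_S^\dagger}}{\FN{X^\dagger}}\ge\frac{n-1+\eta^{-2}/(k-n+1)}{n-1+\eta^{-2}/(m-n+1)}\longrightarrow\frac{m-n+1}{k-n+1}\qquad(\eta\to0).
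\]
The bound of Theorem~\ref{thm:frob} is therefore within $1+\epsilon$ of the best possible for all $m,n,k$.

\subsection{Spectral norm}
Let $n/m\to a$ and $k/m\to b$, where $0<a<b<1$. Then $\ell$ tends to $\ell_*=(\sqrt{b(1-a)}-\sqrt{a(1-b)})^2$. We use two facts about a Haar-distributed matrix $O\in SO(m)$.
\begin{enumerate}
\item The expected empirical distribution of the squared singular values of a fixed $n\times k$ submatrix converges to a law whose support has minimum $\ell_*$~\cite{Wa}.
\item If $f$ is $\Lambda$-Lipschitz in the Frobenius norm, then $\Pr[f(O)\le\E f(O)-t]\le\exp(-cmt^2/\Lambda^2)$ for $m\ge3$, with an absolute constant $c>0$~\cite[Chapter 5]{Me}.
\end{enumerate}

\begin{proposition}
For every $\eta>0$ and all large $m$ in this regime, there is $Y\in\R^{n\times m}$ with orthonormal rows such that $\sigma_n(Y_S)^2<\ell_*+\eta$ for every $S$ of cardinality $k$.
\end{proposition}
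\begin{proof}
Let $Y$ be the first $n$ rows of $O$, and put $f_S=\sum_{i\le n}\max\{0,\sqrt{\ell_*+\eta}-\sigma_i(Y_S)\}$. This function is $\sqrt n$-Lipschitz. By the first fact, $\E f_S\ge\delta n$ for some fixed $\delta>0$ and all large $m$. By the second, $\Pr[f_S=0]\le\exp(-c\delta^2mn)$. There are at most $2^m$ sets $S$, so with positive probability every $f_S$ is positive.
\end{proof}

\section{Application to Column-Based Matrix Reconstruction}
Let $A$ have $m$ columns and rank greater than $n$, and let the rows of $Y$ be its top $n$ right singular vectors. Boutsidis, Drineas and Magdon-Ismail~\cite{BDM} proved that, whenever $Y_S$ has rank $n$,
\[
\SN{A-A_SA_S^\dagger A}\le\bigl(1+\SN{Y_S^\dagger}\bigr)\,\sigma_{n+1}(A)^2,
\]
where $A_S$ now denotes a column submatrix of $A$. By Corollary~\ref{cor:square}, exactly $n$ columns achieve the factor $(2^{-3/2}+o(1))\,n(m-n)$. By Theorem~\ref{thm:spec}, at most $k$ columns achieving the factor $1+1/\ell$ can be found deterministically in $O(mn^{\omega-1})$ operations once $Y$ is known.

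\section{Open Problems and Future Directions}
The main question is whether $n(m-n)$ can be replaced by $o(n(m-n))$ for square submatrices. Higher powers of the determinant are natural candidates. The proof of Lemma~\ref{lem:key} gives only a bounded gain, because the reciprocals of the dimensions $N$ have a finite sum. It is also open whether \eqref{eq:new} can be attained deterministically, or at a cost close to that of Algorithm~\ref{alg:spec}. Finally, we have not studied these algorithms in floating-point arithmetic.

\begin{thebibliography}{99}\small
\bibitem{AB} H. Avron and C. Boutsidis, Faster subset selection for matrices and applications, \emph{SIAM J. Matrix Anal. Appl.} 34 (2013), 1464--1499.
\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} 41 (2012).
\bibitem{BDM} C. Boutsidis, P. Drineas and M. Magdon-Ismail, Near-optimal column-based matrix reconstruction, \emph{SIAM J. Comput.} 43 (2014).
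\bibitem{CMP} M. Cohen, C. Musco and J. Pachocki, Online row sampling, \emph{APPROX/RANDOM}, 2016.
\bibitem{DW} M. Derezi\'nski and M. Warmuth, Reverse iterative volume sampling for linear regression, \emph{J. Mach. Learn. Res.} 19 (2018).
\bibitem{GTZ} S. Goreinov, E. Tyrtyshnikov and N. Zamarashkin, A theory of pseudoskeleton approximations, \emph{Linear Algebra Appl.} 261 (1997).
\bibitem{HX} N. Harvey and K. Xu, Generating random spanning trees via fast matrix multiplication, \emph{LATIN}, 2016.
\bibitem{HP} Y. P. Hong and C.-T. Pan, Rank-revealing QR factorizations and the singular value decomposition, \emph{Math. Comp.} 58 (1992).
\bibitem{HM} F. de Hoog and R. Mattheij, Subset selection for matrices, \emph{Linear Algebra Appl.} 422 (2007).
\bibitem{KO25} I. Kozyrev and A. Osinsky, Subset selection for matrices in spectral norm, arXiv:2507.20435.
\bibitem{KO26} I. Kozyrev and A. Osinsky, Subset selection for matrices by volume sampling, arXiv:2610.08576.
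\bibitem{LS} Y. T. Lee and H. Sun, Constructing linear-sized spectral sparsification in almost-linear time, arXiv:1508.03261.
\bibitem{LMRRW} K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu, Locally stationary distributions: a framework for analyzing slow-mixing Markov chains, \emph{FOCS}, 2024.
\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava, Interlacing families III: sharper restricted invertibility estimates, \emph{Israel J. Math.} 247 (2022).
\bibitem{Me} E. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.
\bibitem{NST} A. Nikolov, M. Singh and U. Tantipongpipat, Proportional volume sampling and approximation algorithms for A-optimal design, arXiv:1802.08318.
\bibitem{Os} A. Osinsky, Close to optimal column approximation using a single SVD, \emph{Linear Algebra Appl.}, 2025.
\bibitem{SP} R. Sengupta and M. Pautov, On the submatrices with the best-bounded inverses, arXiv:2604.05944.
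\bibitem{SXZ} Z. Song, Z. Xu and L. Zhang, Speeding up sparsification using inner product search data structures, preprint, 2022.
\bibitem{Sun} B. Sun, Selecting $2\times2$ submatrices with optimally bounded inverses, arXiv:2611.34506.
\bibitem{Wa} K. Wachter, The limiting empirical measure of multiple discriminant ratios, \emph{Ann. Statist.} 8 (1980).
\bibitem{XX} J. Xie and Z. Xu, Subset selection for matrices with fixed blocks, arXiv:1903.06350.
\bibitem{Xu} Z. Xu, New lower bounds for the minimum singular value in matrix selection, arXiv:2508.10452.
\bibitem{ZO} N. Zamarashkin and A. Osinsky, On the existence of a nearly optimal skeleton approximation of a matrix in the Frobenius norm, \emph{Doklady Math.} 97 (2018).
\end{thebibliography}

\end{document}
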